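\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\lin}{span}
\newcommand{\ecc}{\overline{\mathrm{co}}\,}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Numerical ranges on subspaces]{Numerical ranges on subspaces:\\ the role of $c_0$, $\ell_1$ and reflexivity}
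\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Banach space $Y$ has the FR-property if the intrinsic numerical range of every operator from a closed subspace of $Y$ into $Y$ is the closed convex hull of its spatial numerical range. We prove that no space containing an isomorphic copy of $c_0$ or $\ell_1$ has this property. In fact, every such space has a subspace on which the spatial and the intrinsic numerical radius are not even equivalent. Hence a Banach lattice which can be renormed to have the FR-property is reflexive, and a subspace of $L_1$ can be so renormed exactly when it is superreflexive.

We also answer a question of Mart\'{\i}n, Mer\'{\i} and Pay\'{a}: $(X,X^{**})$ is a Bishop-Phelps-Bollob\'{a}s pair for every equivalent norm on $X$ if and only if $X$ is reflexive. Nevertheless, the equality of numerical ranges holds for this pair in every Banach space.
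\end{abstract}

\maketitle

\section{Introduction}

All Banach spaces are over $\K=\R$ or $\C$, and $\T$ and $\D$ stand for the unit sphere and the closed unit ball of $\K$. The symbols $B_Y$, $S_Y$, $Y^*$ and $L(X,Y)$ have their usual meaning. The \emph{states} of $Y$ at $u\in S_Y$ are the elements of
$$
D(Y,u)=\{y^*\in S_{Y^*}\ :\ y^*(u)=1\}.
$$
Let $X$ be a closed subspace of $Y$. We let $\Pi(X,Y)$ be the set of pairs $(x,y^*)$ with $x\in S_X$ and $y^*\in D(Y,x)$. The inclusion $J:S_X\longrightarrow Y$ is a norm-one element of the space $B(S_X,Y)$ of bounded functions with the supremum norm. Following Harris \cite{Harris}, the \emph{spatial} and the \emph{intrinsic numerical range} of $f\in B(S_X,Y)$ are, respectively,
\begin{align*}
W(f)&=\{y^*(f(x))\ :\ (x,y^*)\in\Pi(X,Y)\},\\
V(f)&=\{\Phi(f)\ :\ \Phi\in D(B(S_X,Y),J)\}.
\end{align*}
Operators are identified with their restrictions to $S_X$. The set $V(f)$ is compact, convex and contains $W(f)$. Both ranges are multiplied by $\theta\in\T$ when $f$ is, so the equality
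\begin{equation}\label{eq:main}
\ecc W(f)=V(f)
\end{equation}
amounts to $\sup\re W(\theta f)=\max\re V(\theta f)$ for every $\theta\in\T$. These numbers are given by the formulae
\begin{align}
\max\re V(f)&=\lim_{\alpha\downarrow0}\ \sup_{x\in S_X}\frac{\|x+\alpha f(x)\|-1}{\alpha},\label{eq:V}\\
\sup\re W(f)&=\sup_{x\in S_X}\ \lim_{\alpha\downarrow0}\frac{\|x+\alpha f(x)\|-1}{\alpha}\label{eq:W}
\end{align}
(see \cite[\S1]{MMP}).

For $X=Y$, Eq.~\eqref{eq:main} is a basic fact about operators \cite[\S9]{BD1}. It extends to bounded uniformly continuous functions \cite{Harris}, and it holds for all bounded functions only in uniformly smooth spaces \cite{Rod}. For proper subspaces, Harris proved it for bounded uniformly continuous functions when $X$ is finite-dimensional or $Y$ is uniformly smooth.

Mart\'{\i}n, Mer\'{\i} and Pay\'{a} \cite{MMP} showed that Eq.~\eqref{eq:main} may fail for operators. In their terminology, $Y$ has the \emph{FR-property} if it holds for every closed subspace $X$ and every $T\in L(X,Y)$. They proved that the usual norms of $c_0$ and of $\ell_2\oplus_\infty(\ell_2\oplus_1\ell_2)$ fail this property, and that so does \emph{some} equivalent norm on each non-reflexive space. Later, Mart\'{\i}n \cite{Martin} described $V(f)$ in full generality as the convex hull of an approximated spatial range. None of these results prevents a given space from having the FR-property in a better norm.

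A sufficient condition is also introduced in \cite{MMP}. One says that $(X,Y)$ is a \emph{Bishop-Phelps-Bollob\'{a}s pair} (\emph{BPB-pair}) if to each $\eps>0$ there corresponds $\delta>0$ with the following property: if $x_0\in S_X$, $y_0^*\in S_{Y^*}$ and $\re y_0^*(x_0)>1-\delta$, then some $(x,y^*)\in\Pi(X,Y)$ satisfies $\|x-x_0\|<\eps$ and $\|y^*-y_0^*\|<\eps$. The Bishop-Phelps-Bollob\'{a}s theorem \cite{Bollobas} says that $(X,X)$ is a BPB-pair, with $\delta=\eps^2/4$. The space $Y$ has the \emph{BPB property} if it forms a BPB-pair with each of its closed subspaces. By \cite[\S4]{MMP},
\begin{equation}\label{eq:chain}
\text{uniform smoothness}\ \Longrightarrow\ \text{BPB property}\ \Longrightarrow\ \text{FR-property}.
\end{equation}
That paper closes by proving that $(X,X^{**})$ is a BPB-pair when $X$ is $M$-embedded or $L$-embedded, and by asking whether these hypotheses can be dropped.

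We obtain two main results.

The first one, in section~\ref{sect:c0l1}, is an obstruction which no renorming can remove. If $Y$ contains an isomorphic copy of $c_0$ or $\ell_1$, then there are a subspace $X$ and a bounded sequence in $L(X,Y)$ whose spatial ranges shrink to $\{0\}$, while all the intrinsic ranges contain $\D$ (Theorem~\ref{th:c0l1}). Thus the FR-property has isomorphic consequences. This settles the renorming problem for it, in the negative, for every non-reflexive Banach lattice and every non-reflexive weakly sequentially complete space. The condition we obtain is a necessary one. We do not prove a converse, and we do not obtain an isomorphic characterization of the FR-property in general Banach spaces.

The second one, in section~\ref{sect:bidual}, answers the question just mentioned. Every non-reflexive space has equivalent norms, as close as we wish to the given one, for which $(X,X^{**})$ is not a BPB-pair (Theorem~\ref{th:bidual}). On the positive side, Eq.~\eqref{eq:main} holds for this pair and all bounded uniformly continuous functions, without any assumption on $X$. We also characterize the Fr\'{e}chet smooth spaces for which it is a BPB-pair.

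As in the examples of \cite{MMP}, both constructions rely on functionals which almost norm a point but are beaten by others at every nearby point of the subspace.

\section{When the superspace contains $c_0$ or $\ell_1$}\label{sect:c0l1}

Here is the main result of the section. Nothing is assumed about the norm of $Y$.

\begin{theorem}\label{th:c0l1}
Let $Y$ be a Banach space containing an isomorphic copy of $c_0$ or of $\ell_1$. Then there are a closed subspace $X$ of $Y$ and a bounded sequence $\{T_k\}$ in $L(X,Y)$ such that
$$
V(T_k)\supseteq\D\quad(k\in\N)\qquad\text{and}\qquad
\lim_{k\to\infty}\ \sup\{|\lambda|\,:\,\lambda\in W(T_k)\}=0.
$$
In particular, $Y$ fails the FR-property.
\end{theorem}

States are very sensitive to perturbations of the norm, so an almost isometric copy of $c_0$ or $\ell_1$ does not give enough control over them. We shall find a copy in which the norm of a vector is almost independent of the \emph{direction} of its tail, with errors decreasing as fast as we like.

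From now on, $E$ is $c_0$ or $\ell_1$ and $|\cdot|$ is its canonical norm. A \emph{block subspace} is the (non-closed) linear span of a normalized block sequence of the unit vector basis. Such a sequence is isometrically equivalent to that basis.

We need two lemmas. The first one belongs to the circle of ideas of James' non-distortion theorem \cite{James}; for real $c_0$ it is a very special case of a theorem of Gowers \cite{Gowers}. We give a direct proof covering both spaces and both scalar fields.

\begin{lemma}\label{lem:stab}
Let $\varphi:E\longrightarrow\R$ be convex and Lipschitz, and let $\eps>0$. Every block subspace contains a block subspace on whose unit sphere the oscillation of $\varphi$ is at most $\eps$.
\end{lemma}

\begin{proof}
Let $L$ be a Lipschitz constant for $\varphi$. Choose $m\geq2$ and a primitive $m$-th root of unity $\omega\in\K$ such that, for every $\theta\in\T$, some $j\in\{1,\dots,m\}$ satisfies
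\begin{equation}\label{eq:root}
L\,|\theta\omega^j-1|\leq\eps/4.
\end{equation}
(In the real case $m=2$ and $\omega=-1$.) Put $\sigma=\eps/(4m)$. For a block subspace $Z$, let $s(Z)$ be the supremum of $\varphi$ on the unit sphere of $Z$. These numbers are bounded below, so the given block subspace contains a block subspace $Z$ such that, with $s=s(Z)$,
\begin{equation}\label{eq:s}
s(Z')>s-\sigma\qquad\text{for every block subspace }Z'\subseteq Z.
\end{equation}
It is enough to find a block subspace of $Z$ on whose unit sphere $\varphi\geq s-\eps$.

\smallskip
\noindent\textsc{Case 1:} $E=\ell_1$. If there is no such subspace, then $Z$ contains a normalized block sequence $\{y_n\}$ with $\varphi(y_n)<s-\eps$ for all $n$. The vectors
$$
z_k=\frac1m\sum_{j=1}^m\omega^jy_{km+j}\qquad(k\in\N)
$$
form a normalized block sequence. For $\theta\in\T$, convexity and Eq.~\eqref{eq:root} give
$$
\varphi(\theta z_k)\leq\frac1m\Bigl[\Bigl(s-\eps+\frac{\eps}{4}\Bigr)+(m-1)s\Bigr]=s-3\sigma.
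$$
Every unit vector of $\lin\{z_k\}$ is a convex combination of vectors $\theta_kz_k$ with $\theta_k\in\T$. Hence $s(\lin\{z_k\})\leq s-3\sigma$, contradicting Eq.~\eqref{eq:s}.

\smallskip
\noindent\textsc{Case 2:} $E=c_0$. By Eq.~\eqref{eq:s}, $Z$ contains a normalized block sequence $\{y_n\}$ with $\varphi(y_n)>s-\sigma$ for all $n$. Put $z_k=\sum_{j=1}^m\omega^jy_{km+j}$, and let $z$ be a unit vector of $\lin\{z_k\}$. One of its coefficients with respect to $\{z_k\}$ has modulus one. By Eq.~\eqref{eq:root}, its coefficient $c$ on some $y_n$ satisfies $|c|=1$ and $L|c-1|\leq\eps/4$. Since $2cy_n-z$ is also a unit vector of $Z$, convexity yields
$$
\varphi(z)\geq2\varphi(cy_n)-\varphi(2cy_n-z)\geq2\Bigl(s-\sigma-\frac\eps4\Bigr)-s\geq s-\eps.\qedhere
$$
\end{proof}

\begin{lemma}\label{lem:tails}
Let $\|\cdot\|$ be a norm on $E$ with $|z|\leq\|z\|\leq b|z|$ for all $z\in E$, and let $\{\eta_n\}$ be a sequence of positive numbers tending to zero. Then there are a $|\cdot|$-normalized block sequence $\{e_i\}$ and $\gamma\in[1,b]$ with the following properties, where
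$$
H_n=\lin\{e_i\,:\,i\leq3n-3\},\qquad Z_n=\overline{\lin}\{e_i\,:\,i>3n-3\}\qquad(n\in\N).
$$
\begin{enumerate}
\item[(a)] If $h\in H_n$, $z,z'\in Z_n$, $|h|\leq1$ and $|z|\leq1$, then
$$
\|h+z'\|\leq\|h+z\|+b\max\{0,|z'|-|z|\}+\eta_n.
$$
\item[(b)] $(\gamma-\eta_n)|z|\leq\|z\|\leq(\gamma+\eta_n)|z|$ for every $z\in Z_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose the vectors three at a time. Suppose that $e_1,\dots,e_{3n-3}$ have been chosen, together with a block subspace $M_{n-1}$ supported after them. (For $n=1$, let $H_1=\{0\}$ and let $M_0$ be the span of the unit vector basis.) Take finite $\frac{\eta_n}{8b}$-nets of the $|\cdot|$-unit ball of $H_n$ and of $[0,1]$. Apply Lemma~\ref{lem:stab} successively, with $\eps=\eta_n/2$, to the finitely many functions $z\longmapsto\|h+tz\|$ with $h$ and $t$ in these nets. We obtain a block subspace $M\subseteq M_{n-1}$ such that
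\begin{equation}\label{eq:spheres}
\|h+z'\|\leq\|h+z\|+\eta_n\qquad\bigl(h\in H_n,\ |h|\leq1,\ z,z'\in M,\ |z'|=|z|\leq1\bigr).
\end{equation}
Let $e_{3n-2},e_{3n-1},e_{3n}$ be the first three vectors of the block sequence spanning $M$, and let $M_n$ be the span of the remaining ones. All later vectors will lie in $M$, so $Z_n\subseteq\overline M$.

By continuity, it suffices to prove (a) for $z,z'\in M$. If $|z'|\leq|z|$, then $z'$ is a convex combination of two vectors of $M$ of $|\cdot|$-norm $|z|$, and Eq.~\eqref{eq:spheres} applies to each of them. If $|z'|>|z|$, we apply Eq.~\eqref{eq:spheres} to $(|z|/|z'|)z'$, whose $\|\cdot\|$-distance to $z'$ is at most $b(|z'|-|z|)$.

For (b), let $I_n$ be the smallest closed interval containing the values of $\|\cdot\|$ on the $|\cdot|$-unit sphere of $Z_n$. These intervals are nested and lie in $[1,b]$. By (a) with $h=0$, the length of $I_n$ is at most $\eta_n$. We take $\gamma$ in their intersection.
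\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:c0l1}]
We regard $E$ as a subspace of $Y$ in such a way that $|z|\leq\|z\|\leq b|z|$ on $E$. Put $\delta_n=2^{-n}$, apply Lemma~\ref{lem:tails} with $\eta_n=\delta_n^3$, and define
\begin{align*}
x_n&=e_{3n-2}+(1-\delta_n)e_{3n-1},&w_n&=e_{3n-1}&&\text{if }E=c_0,\\
x_n&=(1-\delta_n)e_{3n-2}+\tfrac{\delta_n}{2}(e_{3n-1}+e_{3n}),&w_n&=\tfrac12(e_{3n-1}-e_{3n})&&\text{if }E=\ell_1.
\end{align*}
Both $\{x_n\}$ and $\{w_n\}$ are $|\cdot|$-normalized block sequences. We claim that
\begin{align}
|x_n+\lambda w_n|&\leq1+\delta_n^3&&\text{if }\lambda\in\K\text{ and }|\lambda|=\delta_n^2,\label{eq:flat}\\
|x_n+\alpha w_n|&\geq1+\alpha-\delta_n&&\text{if }\alpha>0.\label{eq:steep}
\end{align}
For $c_0$ this is immediate. For $\ell_1$ we have
$$
|x_n+\lambda w_n|=1-\delta_n+\tfrac12\bigl(|\delta_n+\lambda|+|\delta_n-\lambda|\bigr),
$$
and the last term lies between $|\lambda|$ and $(\delta_n^2+|\lambda|^2)^{1/2}\leq\delta_n+|\lambda|^2/(2\delta_n)$.

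Let $X$ be the closed span of $\{x_n\}$. Fix a sequence $\{\theta_n\}$ in $\T$ which has every point of $\T$ as a cluster point, and define
$$
T_k\Bigl(\sum_{n=1}^\infty c_nx_n\Bigr)=\sum_{n=k}^\infty\theta_nc_nw_n\qquad(k\in\N).
$$
As $|T_kx|\leq|x|$ for all $x\in X$, we have $T_k\in L(X,Y)$ and $\|T_k\|\leq b$.

\smallskip
\noindent\textsc{The spatial range.} Let $(x,y^*)\in\Pi(X,Y)$ and write $x=\sum_mc_mx_m$. Note that $|x|\leq1$. Fix $n\in\N$ and $\lambda\in\K$ with $|\lambda|=\delta_n^2$, and put
$$
h=\sum_{m<n}c_mx_m,\qquad z=\sum_{m\geq n}c_mx_m,\qquad z'=z+\lambda c_nw_n.
$$
Then $h\in H_n$, $z,z'\in Z_n$, and $|h|$, $|z|$, $|c_n|$ are at most $1$. The vector $x_n+\lambda w_n$ is supported away from every other $x_m$, so Eq.~\eqref{eq:flat} gives $|z'|\leq|z|+\delta_n^3$. By Lemma~\ref{lem:tails}(a),
$$
1+\re\bigl(\lambda c_ny^*(w_n)\bigr)\leq\|h+z'\|\leq\|h+z\|+(b+1)\delta_n^3=1+(b+1)\delta_n^3.
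$$
The argument of $\lambda$ is at our disposal, so $|c_ny^*(w_n)|\leq(b+1)\delta_n$. Summing over $n\geq k$, we obtain
$$
|y^*(T_kx)|\leq(b+1)\,2^{1-k}\qquad\bigl((x,y^*)\in\Pi(X,Y)\bigr).
$$

\smallskip
\noindent\textsc{The intrinsic range.} Fix $k\in\N$, $\theta\in\T$ and $\alpha>0$. For $n\geq k$, Lemma~\ref{lem:tails}(b) and Eq.~\eqref{eq:steep} give
$$
\|J+\alpha\theta T_k\|\geq\frac{\|x_n+\alpha\theta\theta_nw_n\|}{\|x_n\|}
\geq\frac{\gamma-\eta_n}{\gamma+\eta_n}\bigl(1+\alpha-\delta_n-\alpha|\theta\theta_n-1|\bigr).
$$
Letting $n\to\infty$ along a subsequence with $\theta\theta_n\longrightarrow1$, we get $\|J+\alpha\theta T_k\|\geq1+\alpha$. By Eq.~\eqref{eq:V}, $\max\re\theta V(T_k)\geq1$ for every $\theta\in\T$. Since $V(T_k)$ is compact and convex, it contains $\D$.
\end{proof}

The hypothesis of the theorem is invariant under renorming, and this leads to the following consequences.

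\begin{corollary}\label{cor:reflexive}
Let $Y$ be a Banach lattice or a weakly sequentially complete Banach space. If some equivalent norm on $Y$ has the FR-property, then $Y$ is reflexive.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:c0l1}, $Y$ contains neither $c_0$ nor $\ell_1$. A Banach lattice with this property is reflexive \cite[Theorem~1.c.5]{LT}. A weakly sequentially complete space not containing $\ell_1$ is reflexive by the Rosenthal--Dor theorem \cite{Ros74,Dor}.
\end{proof}

In particular, no infinite-dimensional $C(K)$ or $L_1(\mu)$ space admits an equivalent norm with the FR-property. For subspaces of $L_1(\mu)$ the description is complete.

\begin{corollary}
For a closed subspace $Y$ of $L_1(\mu)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $Y$ can be renormed to have the FR-property;
\item[(ii)] $Y$ can be renormed to have the BPB property;
\item[(iii)] $Y$ is superreflexive.
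\end{enumerate}
\end{corollary}

\begin{proof}
A superreflexive space has an equivalent uniformly smooth norm \cite{Enflo}, so (iii)$\Rightarrow$(ii)$\Rightarrow$(i) follows from \eqref{eq:chain}. If (i) holds, then $Y$ is reflexive by Corollary~\ref{cor:reflexive}, and reflexive subspaces of $L_1(\mu)$ are superreflexive \cite{Ros73}.
\end{proof}

The counterexample for the usual norm of $c_0$ in \cite{MMP} is an operator of rank one. In Theorem~\ref{th:c0l1}, by contrast, the operators cannot in general be taken compact.

\begin{prop}
Every separable Banach space $Y$ has an equivalent norm for which $\ecc W(T)=V(T)$ for every closed subspace $X$ and every compact operator $T\in L(X,Y)$.
\end{prop}

\begin{proof}
We give $Y$ an equivalent uniformly G\^{a}teaux differentiable norm (see \cite[\S II.6]{DGZ}). This means that, for each $y\in Y$, the quotient $(\|x+\alpha y\|-1)/\alpha$ converges as $\alpha\to0$, uniformly in $x\in S_Y$. The quotients are $1$-Lipschitz functions of $y$, so the convergence is also uniform for $y$ in a compact set. For a compact operator we may therefore exchange the limit and the supremum in Eq.~\eqref{eq:V}, and Eq.~\eqref{eq:W} finishes the proof.
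\end{proof}

\section{When the superspace is the bidual}\label{sect:bidual}

We now turn to the question raised at the end of \cite{MMP}. As usual, $X$ and $X^*$ are regarded as subspaces of $X^{**}$ and $X^{***}$, and the bidual of a subspace $Z$ of $X$ is identified with $Z^{\perp\perp}\subseteq X^{**}$.

\begin{theorem}\label{th:bidual}
Let $X$ be a non-reflexive Banach space and let $0<\eta<1/2$. Then there is a norm $\tn{\cdot}$ on $X$ satisfying
$$
(1-\eta)\|x\|\leq\tn{x}\leq(1+2\eta)\|x\|\qquad(x\in X)
$$
for which $(X,X^{**})$ is not a BPB-pair.
\end{theorem}

We use the following observation to recognize states which are weak$^*$-continuous on a part of the bidual.

\begin{lemma}\label{lem:states}
Let $X_0$ be a closed subspace of $X$, let $F$ be a finite subset of $X_0^*$, and let $Z=\bigcap_{g\in F}\ker g\subseteq X_0$. Suppose that $x\in S_X$ and $\rho>0$ satisfy $\|x+z\|\leq1$ for every $z\in\rho B_Z$. Then
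$$
y^*(u)=u\bigl(y^*|_{X_0}\bigr)\qquad\bigl(y^*\in D(X^{**},x),\ u\in X_0^{**}\bigr).
$$
\end{lemma}

\begin{proof}
By Goldstine's theorem and the weak$^*$ lower semicontinuity of the norm, $\|x+z\|\leq1$ for every $z\in\rho B_{Z^{**}}$. So each $y^*\in D(X^{**},x)$ vanishes on $Z^{**}$, which is the annihilator of $F$ in $X_0^{**}$. The restriction of $y^*$ to $X_0^{**}$ is therefore a linear combination of the elements of $F$, and for these the formula is obvious.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bidual}]
By a theorem of Day \cite{Day}, there are sequences $\{x_n\}$ in $S_X$ and $\{f_n\}$ in $S_{X^*}$ with $f_n(x_n)=1$ and $f_m(x_n)=0$ for $m\neq n$. Let $X_0$ be a separable non-reflexive closed subspace of $X$ containing all the $x_n$, and take $u\in X_0^{**}\setminus X_0$. The restriction of $u$ to $B_{X_0^*}$ is not weak$^*$-continuous at zero, and this ball is weak$^*$-metrizable. After multiplying $u$ by a constant, we may thus find a weak$^*$-null sequence $\{g_k\}$ in $B_{X_0^*}$ with
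$$
u(g_k)=1\qquad(k\in\N).
$$
Put $g_\infty=0$. For $k\in\N\cup\{\infty\}$, define
$$
G_k=\{g\in B_{X^*}\ :\ g|_{X_0}=g_k\},\qquad p_k(x)=\max_{g\in G_k}|g(x)|\quad(x\in X).
$$
Each $G_k$ is nonempty and weak$^*$-compact, and $p_k$ is a seminorm dominated by $\|\cdot\|$ which coincides with $|g_k(\cdot)|$ on $X_0$. Every weak$^*$ cluster point of a sequence whose $k$-th term lies in $G_k$ belongs to $G_\infty$. Consequently,
\begin{equation}\label{eq:limsup}
\limsup_{k\to\infty}p_k(x)\leq p_\infty(x)\qquad(x\in X).
\end{equation}

\smallskip
\noindent\textsc{The norm.} Put $\delta_n=\eta/n$, and choose $k_n\in\N$ such that $|g_k(x_n)|\leq1/n$ for all $k\geq k_n$. For $x\in X$, define
\begin{align*}
q_n(x)&=\max\Bigl\{(1+\delta_n)|f_n(x)|+\eta\,p_\infty(x),\ \ |f_n(x)|+\eta\sup_{k_n\leq k<\infty}p_k(x)\Bigr\},\\
\tn{x}&=\max\Bigl\{(1-\eta)\|x\|,\ \sup_{n\in\N}q_n(x)\Bigr\}.
\end{align*}
This norm satisfies the required inequalities. For the rest of the proof, spheres, states and dual norms refer to it. We have $q_n(x_n)=1+\delta_n$ and $q_m(x_n)\leq\eta$ for $m\neq n$, so $v_n=x_n/(1+\delta_n)$ has norm one.

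Consider the linear functional on $X^{***}$ given by
$$
\Psi(y^*)=y^*(u)-u\bigl(y^*|_{X_0}\bigr),
$$
whose norm is at most $2\tn{u}$. We shall see that $\Psi$ separates an approximate state at $v_n$ from all the states at the points of $X$ near $v_n$.

\smallskip
\noindent\textsc{The states near $v_n$.} We claim that
\begin{equation}\label{eq:claim}
(x,y^*)\in\Pi(X,X^{**}),\quad\tn{x-v_n}<\eta\qquad\Longrightarrow\qquad\Psi(y^*)=0.
\end{equation}
Fix such a pair. The norm
$$
r_n(\cdot)=\max\Bigl\{(1-\eta)\|\cdot\|,\ \sup_{m\neq n}q_m(\cdot)\Bigr\}
$$
is dominated by $\tn{\cdot}$ and $r_n(v_n)\leq1-\eta$, so $r_n(x)<1$. Moreover, $|f_n(x)|\geq(1+\delta_n)^{-1}-\eta>0$. Put $\tau=\delta_n|f_n(x)|/2$. By Eq.~\eqref{eq:limsup}, there is $K\geq k_n$ such that $\eta\,p_k(x)\leq\eta\,p_\infty(x)+\tau$ for all $k>K$. As $q_n(x)\leq1$, this gives
\begin{equation}\label{eq:slack}
|f_n(x)|+\eta\,p_k(x)\leq(1+\delta_n)|f_n(x)|+\eta\,p_\infty(x)-\tau\leq1-\tau\qquad(K<k<\infty).
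\end{equation}
Let $F=\{f_n|_{X_0},g_1,\dots,g_K\}$, and let $z\in X_0$ be annihilated by $F$. Then $f_n(x+z)=f_n(x)$, and $p_k(x+z)=p_k(x)$ both for $k\leq K$ and for $k=\infty$. If, in addition, $\eta\|z\|\leq\tau$, then Eq.~\eqref{eq:slack} takes care of the remaining values of $k$, and we get $q_n(x+z)\leq1$. Finally, $r_n(x+z)\leq1$ whenever $\tn{z}\leq1-r_n(x)$. Hence $\tn{x+z}\leq1$ for all sufficiently small such $z$, and Lemma~\ref{lem:states} proves the claim.

\smallskip
\noindent\textsc{An approximate state at $v_n$.} Choose $h_k\in G_k$ for each $k\in\N$. By the definition of $q_n$, we have $\tn{f_n+\eta h_k}\leq1$ for $k\geq k_n$. Let $z_n^*\in B_{X^{***}}$ be a $\sigma(X^{***},X^{**})$-cluster point of the sequence $\{f_n+\eta h_k\}_{k\geq k_n}$. Since $\{g_k\}$ is weak$^*$-null and $u(g_k)=1$,
$$
z_n^*|_{X_0}=f_n|_{X_0}\qquad\text{and}\qquad z_n^*(u)=u\bigl(f_n|_{X_0}\bigr)+\eta.
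$$
Thus $z_n^*(v_n)=(1+\delta_n)^{-1}$ and $\Psi(z_n^*)=\eta$. The norm-one functional $y_n^*=z_n^*/\tn{z_n^*}$ therefore satisfies
$$
y_n^*(v_n)\geq\frac1{1+\delta_n}\longrightarrow1\qquad\text{and}\qquad\Psi(y_n^*)\geq\eta.
$$
By \eqref{eq:claim}, for every $n\in\N$ and every $(x,y^*)\in\Pi(X,X^{**})$, we have
$$
\tn{x-v_n}\geq\eta\qquad\text{or}\qquad\tn{y^*-y_n^*}\geq\frac{\eta}{2\tn{u}}.
$$
These lower bounds do not depend on $n$, so $(X,X^{**})$ is not a BPB-pair.
\end{proof}

In a reflexive space, $(X,X^{**})$ is a BPB-pair by the Bishop-Phelps-Bollob\'{a}s theorem. So we have proved the following.

\begin{corollary}
A Banach space $X$ is reflexive if, and only if, $(X,X^{**})$ is a BPB-pair for every equivalent norm on $X$.
\end{corollary}

The interest of BPB-pairs in \cite{MMP} is that they satisfy Eq.~\eqref{eq:main} for bounded uniformly continuous functions. For the bidual, this conclusion survives Theorem~\ref{th:bidual}. The proof adapts the argument of \cite[Theorem~1]{Harris}.

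\begin{prop}
Let $X$ be any Banach space and let $f:S_X\longrightarrow X^{**}$ be bounded and uniformly continuous. Then $\ecc W(f)=V(f)$.
\end{prop}

\begin{proof}
It suffices to show that $M=\max\re V(f)$ is at most $\sup\re W(f)$. For $\alpha>0$ we have $\|J+\alpha f\|\geq1+\alpha M$. Since $S_{X^*}$ is norming for $X^{**}$, there are $x_\alpha\in S_X$ and $x_\alpha^*\in S_{X^*}$ such that
$$
\re x_\alpha^*(x_\alpha)+\alpha\re x_\alpha^*(f(x_\alpha))>1+\alpha M-\alpha^2.
$$
It follows that $\re x_\alpha^*(f(x_\alpha))>M-\alpha$, and that $\re x_\alpha^*(x_\alpha)\longrightarrow1$ as $\alpha\downarrow0$. The Bishop-Phelps-Bollob\'{a}s theorem provides $(y_\alpha,y_\alpha^*)\in\Pi(X,X)$ with $\|y_\alpha-x_\alpha\|\longrightarrow0$ and $\|y_\alpha^*-x_\alpha^*\|\longrightarrow0$. These pairs also belong to $\Pi(X,X^{**})$. As $f$ is bounded and uniformly continuous,
$$
\sup\re W(f)\geq\limsup_{\alpha\downarrow0}\re y_\alpha^*(f(y_\alpha))\geq M.\qedhere
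$$
\end{proof}

Our last result shows that the $M$-embedded case is an instance of a more general sufficient condition, which for Fr\'{e}chet smooth norms is also necessary. We write $P$ for the canonical norm-one projection of $X^{***}$ onto $X^*$, given by $Py^*=y^*|_X$.

\begin{prop}\label{prop:U}
Consider the following condition on a Banach space $X$:
\begin{enumerate}
\item[(U)] for every $\eps>0$ there is $\delta>0$ such that $\|y^*-Py^*\|<\eps$ whenever $y^*\in B_{X^{***}}$ and $\|Py^*\|>1-\delta$.
\end{enumerate}
If $X$ satisfies \emph{(U)}, then $(X,X^{**})$ is a BPB-pair. The converse holds if the norm of $X$ is Fr\'{e}chet differentiable.
\end{prop}

\begin{proof}
Assume (U). Given $\eps>0$, choose $\delta<\min\{1,\eps/3,\eps^2/36\}$ corresponding to $\eps/3$ in (U). Let $x_0\in S_X$ and $y_0^*\in S_{X^{***}}$ satisfy $\re y_0^*(x_0)>1-\delta$, and put $x_0^*=Py_0^*/\|Py_0^*\|$. Then $\|y_0^*-x_0^*\|<2\eps/3$ and $\re x_0^*(x_0)>1-\eps^2/36$. By the Bishop-Phelps-Bollob\'{a}s theorem, there is $(x,x^*)\in\Pi(X,X)\subseteq\Pi(X,X^{**})$ with $\|x-x_0\|<\eps/3$ and $\|x^*-x_0^*\|<\eps/3$, as required.

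For the converse, let $x^*$ be the Fr\'{e}chet derivative of the norm at $x\in S_X$. The estimate $\|x+z\|\leq1+\re x^*(z)+o(\|z\|)$ passes from $z\in X$ to $z\in X^{**}$ by Goldstine's theorem, so $D(X^{**},x)=\{x^*\}\subseteq X^*$. Now let $\delta\in(0,1)$ correspond to $\eps/2$ in the definition of a BPB-pair. If $y^*\in B_{X^{***}}$ and $\|Py^*\|>1-\delta$, then $\re y^*(x_0)>1-\delta$ for some $x_0\in S_X$. Hence $y^*/\|y^*\|$ is at distance less than $\eps/2$ from $X^*$. Since $\mathrm{Id}-P$ vanishes on $X^*$ and has norm at most $2$, we get $\|y^*-Py^*\|<\eps$.
\end{proof}

\begin{example}
{\slshape The space $X=c_0\oplus_2c_0$ is neither $M$-embedded nor $L$-embedded, but $(X,X^{**})$ is a BPB-pair.} Indeed, $X^{***}$ is the $\ell_2$-sum of two copies of $\ell_1\oplus_1c_0^\perp$, so
$$
\|Py^*\|^2+\|y^*-Py^*\|^2\leq\|y^*\|^2\qquad(y^*\in X^{***}),
$$
and Proposition~\ref{prop:U} applies. Equality holds for $y^*=(x^*,\xi)$ with $x^*\in\ell_1$ and $\xi\in c_0^\perp$, so $X$ is not $M$-embedded. It is not $L$-embedded either, because $L$-embedded spaces are weakly sequentially complete \cite[Theorem~IV.2.2]{HWW}.
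\end{example}

\end{document}
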